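\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Sharp global stability of the plasma-vacuum interface for ideal incompressible MHD in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
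\maketitle

\begin{abstract}
We study the free boundary between an ideal incompressible plasma and a field-free vacuum, near a uniform horizontal magnetic field. Cai proved global stability in two dimensions for data in $H^s$, $s\ge4$, with weight $\br{x_1}^\sigma$, $1<\sigma\le3/2$, and left the three dimensional problem open. We prove that two dimensional stability holds for $s>3/2$ and $\sigma>1/2$, and that it fails at and below either threshold. In three dimensions we show that Sobolev stability is false, even for short times. We prove instead global stability and scattering for data of Gevrey class $2$ in the horizontal direction transverse to the field. The index $2$ in this theorem cannot be raised.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Presentation of the problem}

A perfectly conducting fluid lies above a flat wall and below a vacuum. In dimension $d=3$ we write $x=(x_1,x_2,x_3)\in\R\times M\times\R$, where $M=\R$ or $M=\T=\R/2\pi\Z$. In dimension $d=2$ the variable $x_2$ and all second components are deleted. The plasma region and the interface are
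\[
\Om_f=\{-1<x_3<f(t,x_1,x_2)\},\qquad \Gamma_f=\{x_3=f(t,x_1,x_2)\},
\]
and $n_f=(-\p_1f,-\p_2f,1)$. The velocity $u$, the magnetic field $h$ and the total pressure $p$ satisfy
\begin{equation}\label{mhd}
\begin{cases}
\p_tu+u\cdot\nabla u-h\cdot\nabla h+\nabla p=0&\text{in }\Om_f,\\
\p_th+u\cdot\nabla h-h\cdot\nabla u=0,\quad\dv u=\dv h=0&\text{in }\Om_f,\\
p=0,\quad h\cdot n_f=0,\quad\p_tf=u\cdot n_f&\text{on }\Gamma_f,\\
u^3=h^3=0&\text{on }\{x_3=-1\}.
\end{cases}
\end{equation}
As in \cite{Cai}, the vacuum field is zero. Data $(u^0,h^0,f^0)$ are \emph{compatible} if $f^0$ is Lipschitz, $\inf f^0>-1$, and the divergence constraints, the condition $h^0\cdot n_{f^0}=0$ and the conditions on the wall hold. We ask in which spaces the equilibrium $(u,h,f)=(0,e_1,0)$ is stable for all time.

\subsection{Review of the closely related works}

Without a boundary, global stability of a uniform field goes back to Bardos, Sulem and Sulem \cite{BSS}; see also \cite{CL,HXY,WZ}. H.~Zhang \cite{Zh} and Giardi \cite{Gi} constructed local solutions in $\R^d$ for $s>(d+1)/2$, when the initial magnetic field is constant.

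The free boundary problem is locally well posed under the Taylor sign condition \cite{GW,IPTT}, down to $s>d/2+1$ in \cite{IPTT}. It is also locally well posed when the plasma and vacuum fields are not collinear \cite{SWZ} and, for $d=2$, when they do not both vanish on the interface \cite{LL}. For $d=3$ none of these conditions holds near our equilibrium. Analytic current-vortex sheets were constructed locally in time by Pierre \cite{Pi}. Ill-posedness is known at rotating equilibria \cite{Eb,HL}, in three dimensional MHD at the linear level \cite{Hao}, and for problems with frozen coefficients \cite{Tr}.

The global results for ideal interfaces that we know of are two dimensional. Cai and Lei \cite{CL24} treated current-vortex sheets. Cai \cite{Cai} proved global stability for \eqref{mhd} with data small in $\br{x_1}^{-\sigma}H^s$, where $s\ge4$ is an integer and $\sigma=2\mu\in(1,3/2]$. He remarked that for $d=3$ both global and local stability were unclear.

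\subsection{Els\"asser variables and field-line coordinates}

Set $Z_\pm=u\pm h$ and $\La_\pm=Z_\pm\mp e_1$. The evolution equations become
\begin{equation}\label{els}
(\p_t+Z_\mp\cdot\nabla)\La_\pm+\nabla p=0\ \text{ in }\Om_f,\qquad(\p_t\pm\p_1)f=\La_\pm\cdot n_f\ \text{ on }\Gamma_f.
\end{equation}
Sobolev spaces on domains carry the restriction norm. A solution is \emph{of class $H^s$} if, on bounded time intervals, $f$ is Lipschitz, $\La_\pm\in L^\infty_tH^s(\Om_f)$ and $\nabla p\in L^1_tL^2(\Om_f)$.

Let $\Om=\{-1<y_3<0\}$ and $\p_\pm=\p_t\pm\p_1$. We parametrize $\Om_f$ by $X(t,y)=y+Y(t,y)$, $y\in\Om$, so that the $t$-lines are particle paths and the $y_1$-lines are field lines. This means that $\p_\pm Y=\La_\pm\circ X$. With $q=p\circ X$ and $F=(\nabla p)\circ X$ the problem reads
\begin{gather}
\p_+\p_-Y=-F,\label{wave}\\
(\nabla X)^{\top}F=\nabla q,\qquad\cof(\nabla X):\nabla F=Q,\qquad q|_{y_3=0}=0,\qquad F^3|_{y_3=-1}=0,\label{press}
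\end{gather}
where
\[
Q=Q[Y]:=(D^2\det)(\nabla X)[\nabla\p_+Y,\nabla\p_-Y].
\]
Data $(Y,\p_tY)|_{t=0}$ are \emph{admissible} if, at $t=0$, we have $\p_\pm\det\nabla X=0$ in $\Om$ and $Y^3=\p_tY^3=0$ on $\{y_3=-1\}$.

\subsection{Main theorems}

Fix $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}\chi(\cdot-j)=1$. We regard $\chi_r=\chi(\cdot-r)$ as a function of the first coordinate. The letter $j$ denotes an integer and $r$ a real number.

\begin{thm}\label{T2}
Let $d=2$ and $s>3/2$. There are $\eps_0,C>0$, depending only on $s$, with the following property. Suppose that compatible data satisfy $f^0\to0$ as $x_1\to-\infty$ and
\[
\eps:=\sum_jc_j\le\eps_0,\qquad c_j:=\sum_\pm\|\chi_j\La^0_\pm\|_{H^s(\Om_{f^0})}.
\]
Then \eqref{mhd} has a global solution of class $H^s$, with $\|f\|_{L^\infty}\le C\eps$ and
\begin{equation}\label{loc}
\|\chi_r\La_\pm(t)\|_{H^s(\Om_f)}+\|\chi_r(\p_t\pm\p_1)f(t)\|_{H^{s-1/2}(\R)}\le C\sum_jc_j\,e^{-|r\pm t-j|/10}
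\end{equation}
for all $t\ge0$ and $r\in\R$. If $s>2$, the solution is classical and is the only one of class $H^s$.
\end{thm}

\begin{rem}
By Young's inequality, \eqref{loc} gives for every $\sigma\ge0$
\begin{equation}\label{wt}
\|\br{x_1\pm t}^\sigma\La_\pm\|_{H^s}+\|\br{x_1\pm t}^\sigma(\p_t\pm\p_1)f\|_{H^{s-1/2}}\le C_\sigma\sum_\pm\|\br{x_1}^\sigma\La_\pm^0\|_{H^s}.
\end{equation}
It gives the same bound in $L^2_t$ after inserting a ghost weight $\br{x_1\mp t}^{-\mu}$, $\mu>1/2$. If $\sigma>1/2$, the right side of \eqref{wt} controls $\eps$. In \cite{Cai} the function $f^0$ has a limit $c$ at $-\infty$, and a dilation by the depth $1+c$ reduces to $c=0$. So Theorem \ref{T2} contains the main theorem of \cite{Cai}, with $x_1\pm t$ in place of the transported weights used there.
\end{rem}

The range $s>3/2$, $\sigma>1/2$ is exact.

\begin{thm}\label{N2}
Let $d=2$, $s>1$ and $\sigma\ge0$. Suppose that $s\le3/2$ or $\sigma\le1/2$. For any $\eps,A>0$ there are $T>0$ and compatible data with $f^0=0$, $\La_\pm^0\in C_c^\infty(\Om)$ and $\|\br{x_1}^\sigma\La^0_\pm\|_{H^s}\le\eps$, such that no solution of class $H^s$ satisfies $|f|\le1/4$ and $\|\La_+\|_{H^s}\le A$ on $[0,T]$.
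\end{thm}

Now let $d=3$. Write $\hat g(\eta)$ for the Fourier transform in $y_2$, a function on $\Sigma=\R\times(-1,0)$. Put $\varphi(\eta)=(1+|\eta|)^{1/2}$ and
\[
\|g\|_{H^k_\eta}=\|g\|_{H^k(\Sigma)}+\br\eta^k\|g\|_{L^2(\Sigma)},\qquad
|g|^\lambda_{k,r}=\sup_\eta\big\|\chi_re^{\lambda\varphi(\eta)}\hat g(\eta)\big\|_{H^k_\eta}.
\]
An \emph{envelope} is a function $\omega(r)=\sum_j\omega_j\sech((r-j)/10)$ with $\omega_j\ge0$ and $\int\omega=1$. Every nonnegative summable sequence is bounded by a constant times its sum times an envelope.

\begin{thm}\label{T3}
Let $d=3$, $s>2$ and $0<\lambda_1<\lambda_0$. There are $\eps_0,C>0$, depending only on these numbers, with the following property. Let $\omega$ be an envelope, let $\eps\le\eps_0$, and let admissible data satisfy
\begin{equation}\label{data}
|Y(0)|^{\lambda_0}_{s,r}\le\eps,\qquad|\p_\pm Y(0)|^{\lambda_0}_{s,r}\le\eps\,\omega(r)\qquad(r\in\R).
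\end{equation}
Then \eqref{wave}--\eqref{press} has exactly one global solution such that
\begin{equation}\label{concl}
|Y(t)|^{\lambda_1}_{s,r}\le C\eps,\quad|\p_\pm Y(t)|^{\lambda_1}_{s,r}\le C\eps\,\omega(r\pm t),\quad|F(t)|^{\lambda_1}_{s,r}\le C\eps^2\omega(r+t)\omega(r-t).
\end{equation}
It defines a global solution of \eqref{mhd}. The profiles $(\p_\pm Y)(t,y_1\mp t,y_2,y_3)$ converge as $t\to\infty$ in the norm $\sum_j|\cdot|^{\lambda_1}_{s,j}$.
\end{thm}

For an Eulerian version, let $K$ run over the columns $[j,j+1]\times[j',j'+1]\times\R$ (finitely many $j'$ if $M=\T$), and set
\[
\|g\|_{R,K}=\sum_\alpha\frac{R^{|\alpha|}}{\alpha!\,|\alpha|!}\|\p^\alpha g\|_{L^\infty(K)}.
\]

\begin{cor}\label{C3}
Let $d=3$, $s>2$ and $R>0$. Suppose that the data are compatible, that $f^0\to0$ uniformly as $x_1\to-\infty$, and that $\La^0_\pm$ extend to the whole space with $\eps:=\sum_{K,\pm}\|\La^0_\pm\|_{R,K}\le\eps_0(s,R)$. Then \eqref{mhd} has a global solution with
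\[
\sup_{t\ge0}\Big(\sum_{j,\pm}\|\chi_j\La_\pm(t)\|_{H^s(\Om_f)}+\|f(t)\|_{W^{1,\infty}}\Big)\le C\eps.
\]
\end{cor}

The Gevrey class cannot be replaced by a Sobolev class or by a larger Gevrey class.

\begin{thm}\label{N3}
Let $d=3$, $M=\T$, let $s\ge4$ be an integer, and let $\eps,A,T>0$.

\emph{(a)} There are smooth compatible data, equal to the equilibrium outside a fixed bounded range of $x_1$, with $\|\La_\pm^0\|_{H^s}+\|f^0\|_{H^{s+1/2}}\le\eps$, such that no solution of class $H^s$ satisfies $\|\La_\pm\|_{H^s}\le A$ on $[0,T]$.

\emph{(b)} Let $\gamma>2$ and $\lambda_0,\lambda_1>0$. There are admissible data, compactly supported in $y_1$, which satisfy \eqref{data} with $\varphi$ replaced by $(1+|\eta|)^{1/\gamma}$, such that no solution with $q(t)\in H^1(\Om)$ satisfies on $[0,T]$
\[
\|Y\|_{H^4(\Om)}+\sum_\pm\|\p_\pm Y\|_{H^4(\Om)}+\|e^{\lambda_1|D_2|^{1/\gamma}}Y\|_{L^2(\Om)}\le A.
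\]
\end{thm}

\begin{rem}
We do not treat a nonzero vacuum field. For $d=2$ and $3/2<s\le2$, uniqueness is proved only in the class of Proposition \ref{fix}. Theorem \ref{N3}(b) shows that Theorem \ref{T3} is false for $\gamma>2$. It does not exclude solutions that leave the Gevrey class but stay bounded in a Sobolev space.
\end{rem}

\subsection{Main ideas}

In $\R^d$, the description of MHD by a wave equation and a div-curl system is due to Zhang \cite{Zh} and Giardi \cite{Gi}. We take from them the anisotropic product rule and the bilinear estimate of Section \ref{S3}. Our envelopes play the role of the comparison functions of Wei and Zhang \cite{WZ}.

The new point is the free boundary. There $p=0$ gives $F\cdot\p_\alpha X=0$ for $\alpha=1,2$, so the pressure estimate needs $\p_\alpha Y\in H^s$. Since $2\p_1Y=\p_+Y-\p_-Y$, nothing is lost when $d=2$. The problem is then semilinear, and the interface needs no separate energy estimate.

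When $d=3$ exactly one $y_2$-derivative is lost. We recover it through a shrinking Gevrey radius, a classical device, but we let the radius depend on $(t,y_1)$ so that it shrinks only where waves pass. Each of the two integrations along characteristics then gains half a derivative.

Theorem \ref{N2} comes from geometric optics: one Alfv\'en wave shears a wave packet of the other family. For Theorem \ref{N3} we use that $\p_2Y$ solves the linearized equations \emph{exactly}. A logarithmic convexity argument in the style of Agmon and Nirenberg \cite{AN} then forces growth of the nonlinear solution.

Section \ref{S2} justifies the change of coordinates, and Section \ref{S3} introduces the weights. Section \ref{S4} treats the pressure. Sections \ref{S5} and \ref{S6} prove the stability results, and Sections \ref{S7} and \ref{S8} give the counterexamples.

\section{Equations in field-line coordinates and the null condition}\label{S2}

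The source $Q$ is bilinear in $\nabla\p_+Y$ and $\nabla\p_-Y$, so it couples only waves that travel in opposite directions. Its coefficients are constant if $d=2$ and affine in $\nabla Y$ if $d=3$. Put $J=\det\nabla X$. When $Y^3=0$ on the wall and $\nabla X$ is invertible, Piola's identity turns \eqref{press} into $F=(\nabla X)^{-\top}\nabla q$ and
\begin{equation}\label{ell}
\dv(\mathsf A\nabla q)=Q,\quad q|_{y_3=0}=0,\quad(\mathsf A\nabla q)^3|_{y_3=-1}=0,\qquad\mathsf A=J(\nabla X)^{-1}(\nabla X)^{-\top}.
\end{equation}
This problem has at most one solution in $H^1(\Om)$.

\begin{lem}\label{equiv}
\emph{(i)} Let $Y$ solve \eqref{wave}--\eqref{press} with admissible data. Suppose that $\nabla Y$ is continuous and uniformly small, $\nabla\p_\pm Y\in C_tL^2_{loc}$ and $\nabla F\in L^1_tL^2_{loc}$. Then $X(t)$ is a diffeomorphism of $\Om$ onto a domain $\Om_f$, and $\La_\pm=\p_\pm Y\circ X^{-1}$, $p=q\circ X^{-1}$ solve \eqref{mhd}.

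\emph{(ii)} Consider a solution of class $H^s$ with $s>1+d/2$, and a $C^1$ diffeomorphism $X^0:\Om\to\Om_{f^0}$ with $\p_1X^0=h^0\circ X^0$. Let $X$ be the flow of $u$ composed with $X^0$. Then $\p_\pm Y=\La_\pm\circ X$, and \eqref{wave} and \eqref{ell} hold.
\end{lem}

\begin{proof}
(i) The product rule, justified by mollification, gives
\[
\p_+\p_-J=Q-\cof(\nabla X):\nabla F=0.
\]
By admissibility, $\p_\pm J=0$ for all time. On the wall $\p_+\p_-Y^3=0$ with zero data, so $Y^3=0$ there. Since $\nabla Y$ is small, $X(t)$ maps $\Om$ onto the region between the wall and a graph. By the chain rule,
\begin{equation}\label{chain}
\p_\pm(g\circ X)=(\p_tg+Z_\pm\cdot\nabla g)\circ X,\qquad\p_\pm J=J\,(\dv Z_\pm)\circ X.
\end{equation}
Thus $\dv Z_\pm=0$, and \eqref{wave} is the first equation of \eqref{els}. The second follows by applying $\p_\pm$ to $X^3=f(t,X^1,X^2)$ on $y_3=0$.

(ii) Both $\p_1X$ and $h\circ X$ solve $\p_t\xi=(\nabla u\circ X)\xi$ with the same data, so they agree. Now \eqref{chain} gives \eqref{wave}. Problem \eqref{ell} is the pullback of $-\Delta p=\operatorname{tr}(\nabla Z_+\nabla Z_-)$, with $p=0$ on $\Gamma_f$ and $\p_3p=0$ on the wall.
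\end{proof}

\section{The weight functions and preliminary estimates}\label{S3}

In Sections \ref{S3}--\ref{S6} we assume $s>3/2$ if $d=2$ and $s>2$ if $d=3$. Every envelope satisfies
\begin{equation}\label{env}
|\omega^{(n)}|\le C_n\omega,\qquad|\omega'|\le\tfrac1{10}\omega,\qquad\omega\le\tfrac1{10},\qquad\omega(r')\le e^{|r-r'|/10}\omega(r).
\end{equation}
No constant below depends on $\omega$. For $d=3$ put $\lambda_2=(\lambda_0+\lambda_1)/2$, $\kappa_0=\min\{1,\lambda_2-\lambda_1\}$ and
\[
\lambda(t,y_1)=\lambda_2-\kappa_0\int_{y_1-t}^{y_1+t}\omega(r)\,dr\in[\lambda_1,\lambda_2].
\]
For $d=2$ put $\lambda=0$ and $\eta=0$, and omit the Fourier transform. At a fixed time we write $|g|_{k,r}=|g|^{\lambda(t,\cdot)}_{k,r}$, and we also use
\[
\|g\|_{k,r}=\sup_\eta\|W\hat g(\eta)\|_{H^k_\eta},\qquad W=\sech\Big(\frac{y_1-r}4\Big)e^{\lambda\varphi(\eta)}.
\]
Since $|\p_1\lambda|\le1/10$ and $\varphi\le2\br\eta$,
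\begin{equation}\label{W}
|\p_1W|\le\tfrac12\br\eta W,\qquad|\p_1^nW|\le C_n\br\eta^nW.
\end{equation}
The spaces $H^k_\eta$ form an interpolation scale, uniformly in $\eta$. A function $m(y_1)$ with $|m^{(n)}|\le C_n\br\eta^n$ is a bounded multiplier on each of them. Consequently
\begin{gather}
|g|^{\lambda_1}_{k,r}\lesssim|g|_{k,r}\lesssim\|g\|_{k,r}\lesssim\sum_je^{-|j-r|/4}|g|_{k,j},\label{comp}\\
\|g\|_{k,r}\sim\|g\|_{k-1,r}+\|\nabla g\|_{k-1,r}\qquad(k\ge1).\notag
\end{gather}
The first inequality of \eqref{comp} is used only for $d=3$. We measure the coefficients of \eqref{press} by
\[
\cE(Y)=\sup_r\big(|Y|_{s,r}+|\p_1Y|_{s,r}+|\p_2Y|_{s,r}\big).
\]

\begin{lem}\label{prod}
For $k>1$,
\[
|ab|_{k,r}\lesssim|a|_{k,r}\sum_{|j-r|\le2}|b|_{k,j},\qquad\|ab\|_{k,r}\lesssim\sup_j|a|_{k,j}\,\|b\|_{k,r}.
\]
If $d=2$ and $k>1/2$, the second bound holds with $|a|_{k,j}+|\p_1a|_{k,j}$ in place of $|a|_{k,j}$. In particular, in both dimensions,
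\begin{equation}\label{mult}
\|b\,\nabla Y\|_{s-1,r}\lesssim\cE(Y)\|b\|_{s-1,r}.
\end{equation}
\end{lem}

\begin{proof}
For $k>1$ the space $H^k(\Sigma)$ is an algebra contained in $L^\infty$. Hence
\begin{equation}\label{alg}
\|ab\|_{H^k_{\eta_1+\eta_2}}\lesssim\|a\|_{H^k_{\eta_1}}\|b\|_{H^k_{\eta_2}}.
\end{equation}
By a partition of unity in $y_1$, the norm of $a$ may be replaced by $\sup_j\|\chi_ja\|_{H^k_{\eta_1}}$. This settles $d=2$, $k>1$. For $d=3$ write $\varphi_i=\varphi(\eta_i)$ and note that
\[
\theta:=\varphi_1+\varphi_2-\varphi(\eta_1+\eta_2)\ge\varphi_1+\varphi_2-(\varphi_1^2+\varphi_2^2)^{1/2}\ge\tfrac12\min\{\varphi_1,\varphi_2\}.
\]
The function $e^{\lambda\varphi}\widehat{ab}$ is the convolution in $\eta$ of $e^{\lambda\varphi}\hat a$ and $e^{\lambda\varphi}\hat b$, with the extra factor $e^{-\lambda\theta}$. Every $C^n$ norm of this factor is $O(e^{-\lambda_1\theta/2})$. This is integrable in $\eta_1$, uniformly in $\eta_1+\eta_2$, so both bounds follow from \eqref{alg}.

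For $d=2$ and $k>1/2$, extend $a$ and $b$ to $\R^2$ by an operator acting in $y_3$ only. With $\mathcal F$ the full Fourier transform, Young's inequality gives
\[
\|ab\|_{H^k}\lesssim\|\mathcal Fa\|_{L^1}\|b\|_{H^k}+\|\br\xi^k\mathcal Fa\|_{L^1_{\xi_1}L^2_{\xi_3}}\|\mathcal Fb\|_{L^2_{\xi_1}L^1_{\xi_3}}\lesssim(\|a\|_{H^k}+\|\p_1a\|_{H^k})\|b\|_{H^k}.
\]
Localize in $y_1$ as before.
\end{proof}

\begin{lem}\label{bil}
If $k>1/2$, then $\|a(y_1+t,y_3)\,b(y_1-t,y_3)\|_{L^2_tH^k(\Sigma)}\lesssim\|a\|_{H^k(\Sigma)}\|b\|_{H^k(\Sigma)}$.
\end{lem}

\begin{proof}
Extend $a,b$ to $\R^2$ and use $y_1\pm t$ as coordinates. By Plancherel's theorem the left side is bounded by a multiple of the $L^2(d\xi\,d\xi'\,d\zeta)$ norm of
\[
\br{(\xi+\xi',\zeta)}^k\int\mathcal Fa(\xi,\zeta-\zeta')\,\mathcal Fb(\xi',\zeta')\,d\zeta'.
\]
Put the weight on one factor or the other, and apply Young's inequality in $\zeta$. The remaining factor is estimated by $\|\mathcal Fb\|_{L^2_\xi L^1_\zeta}\lesssim\|b\|_{H^k}$, or by the same bound for $a$.
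\end{proof}

\begin{lem}\label{compo}
If $\cE(Y)$ is small, then $X$ extends to a $C^1$ diffeomorphism of the whole space, $\|Y\|_{W^{1,\infty}}\lesssim\cE(Y)$, and $\|g\circ X\|_{H^s}\sim\|g\|_{H^s}$.
\end{lem}

\begin{proof}
Extend $Y$ in $y_3$. The proof of Lemma \ref{prod} shows that $\nabla Y$ is continuous, and that it is a multiplier of norm $O(\cE(Y))$ on $L^2$ and on $H^{s-1}$. (For $d=3$ use \eqref{alg} and Young's inequality in $\eta$.) By interpolation and a Neumann series, $\nabla X$ and its inverse are multipliers on $H^k$ for $0\le k\le s-1$. The norm equivalence holds in $L^2$ and $H^1$, hence in $H^k$ for $0\le k\le1$. The identity $\nabla(g\circ X)=(\nabla X)^\top(\nabla g)\circ X$ carries it from $k$ to $k+1$ whenever $k\le s-1$.
\end{proof}

\section{Weighted estimate of the pressure}\label{S4}

Time is fixed in this section, and $\alpha$ runs over the horizontal indices. We begin with the flat problem.

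\begin{lem}\label{flat}
Given a scalar $D$ and a vector field $G$, the problem
\[
U=G+\nabla q,\qquad\dv U=D,\qquad q|_{y_3=0}=0,\qquad U^3|_{y_3=-1}=0
\]
has a unique solution $U=\mathcal S(D,G)$ with $\|q\|_{1,r}<\infty$, and
\[
\|U\|_{s,r}\lesssim\|D\|_{s-1,r}+\|G^3\|_{s-1,r}+\sum_\alpha\big(\|G^\alpha\|_{s,r}+\|\p_\alpha G^3\|_{s-1,r}\big),
\]
provided the right side is finite.
\end{lem}

\begin{proof}
Fix $\eta$ and let $\nabla_\eta=(\p_1,i\eta,\p_3)$. On $\mathcal V=\{v\in H^1(\Sigma):v|_{y_3=0}=0\}$ we have $\br\eta\|v\|_{L^2}\le\|\nabla_\eta v\|_{L^2}$. By \eqref{W},
\[
\operatorname{Re}\int_\Sigma\nabla_\eta(W^{-1}v)\cdot\overline{\nabla_\eta(Wv)}=\|\nabla_\eta v\|_{L^2}^2-\Big\|\frac{\p_1W}Wv\Big\|_{L^2}^2\ge\frac34\|\nabla_\eta v\|_{L^2}^2.
\]
The Lax--Milgram theorem gives a unique weak solution with $W\hat q\in\mathcal V$, and
\[
\|W\hat q\|_{H^1_\eta}\lesssim\|W\hat G\|_{L^2}+\br\eta^{-1}\|W\hat D\|_{L^2}.
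\]
The solution does not depend on $r$, because the weights for different $r$ are comparable.

Horizontal derivatives commute with the problem, and a source $\p_1D$ may be written as $G=-De_1$. Higher vertical derivatives are read off from $\p_3^2q=D-\dv G-\sum_\alpha\p_\alpha^2q$. Using \eqref{W}, we obtain for integers $k\ge0$
\[
\|q\|_{k+2,r}\lesssim\|D\|_{k,r}\quad\text{if }G=0,\qquad\|q\|_{k+1,r}\lesssim\|G\|_{k,r}\quad\text{if }D=0.
\]
Interpolation at fixed $\eta$ extends these bounds to real $k\ge0$.

Take $k=s-1$. The first bound handles $D$, so assume $D=0$. The second bound, applied to $G$ and to $\p_\alpha G$, controls $\|U\|_{s-1,r}$, $\|\p_\alpha U\|_{s-1,r}$ and $\|\p_\alpha q\|_{s,r}$. It remains to note that $U^\alpha=G^\alpha+\p_\alpha q$ and $\p_3U^3=-\sum_\alpha\p_\alpha U^\alpha$.
\end{proof}

\begin{lem}\label{pre}
There is $\eps_1>0$ such that, if $\cE(Y)\le\eps_1$ and $\|Q\|_{s-1,0}<\infty$, then \eqref{press} has a unique solution $F=\cP_YQ$ with $\|F\|_{s,0}<\infty$. If also $\cE(Y')\le\eps_1$, then for every $r$
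\[
\|\cP_YQ\|_{s,r}\lesssim\|Q\|_{s-1,r},\qquad\|(\cP_Y-\cP_{Y'})Q\|_{s,r}\lesssim\cE(Y-Y')\|Q\|_{s-1,r}.
\]
\end{lem}

\begin{proof}
Problem \eqref{press} is equivalent to $F=\mathcal S(Q,0)+\mathcal K_YF$, where $\mathcal K_YF=\mathcal S(D,G)$ with
\[
D=-(\cof\nabla X-I):\nabla F,\qquad G^i=-F\cdot\p_iY.
\]
The matrix $\cof\nabla X-I$ is a polynomial in $\nabla Y$ with no constant term. So \eqref{mult} bounds $\|D\|_{s-1,r}+\|G^3\|_{s-1,r}$ by $C\cE(Y)\|F\|_{s,r}$. Lemma \ref{prod} with $k=s$ gives the same bound for $\|G^\alpha\|_{s,r}$; this is where $\p_\alpha Y\in H^s$ is needed. Finally,
\[
\p_\alpha G^3=\p_3G^\alpha+\p_3F\cdot\p_\alpha Y-\p_\alpha F\cdot\p_3Y,
\]
so $\|\p_\alpha G^3\|_{s-1,r}$ obeys that bound too. By Lemma \ref{flat}, the operator $\mathcal K_Y$ has norm $O(\cE(Y))$ for each $\|\cdot\|_{s,r}$. In the same way $\mathcal K_Y-\mathcal K_{Y'}$ has norm $O(\cE(Y-Y'))$. A Neumann series and the resolvent identity finish the proof.
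\end{proof}

\section{Weighted estimate of the plasma and global solutions}\label{S5}

Let $L^*$ mean $L^1$ if $d=2$ and $L^\infty$ if $d=3$. Define
\[
[g]_k=\sup_{r\in\R,\ t_0\ge0}\frac{\big\|\,|g(t)|_{k,r}\big\|_{L^*(t_0<t<t_0+1)}}{\omega(r+t_0)\,\omega(r-t_0)}.
\]
Fix data satisfying \eqref{data}, with $\lambda_0$ omitted if $d=2$. For $[F]_s<\infty$ let $Y=Y[F]$ solve \eqref{wave} with these data. Then
\begin{align}
\p_\pm Y(t,y_1)&=\p_\pm Y(0,y_1\pm t)-\int_0^tF(\tau,y_1\pm(t-\tau))\,d\tau,\label{duh}\\
Y(t,y_1)&=Y(0,y_1-t)+\int_0^t\p_+Y(\tau,y_1-t+\tau)\,d\tau.\label{duh2}
\end{align}

\begin{lem}\label{lin}
With $\beta=\eps+[F]_s$, we have $|\p_\pm Y(t)|_{s,r}\lesssim\beta\,\omega(r\pm t)$ and $\cE(Y(t))\lesssim\beta$.
\end{lem}

\begin{proof}
If $d=2$, split the integral in \eqref{duh} into unit intervals. It is at most
\[
C[F]_s\,\omega(r\pm t)\sum_{n}\omega(r\pm t\mp2n)\lesssim[F]_s\,\omega(r\pm t).
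\]
Then \eqref{duh2} and $\int\omega=1$ bound $Y$, while $2\p_1Y=\p_+Y-\p_-Y$.

Let $d=3$. We claim the following gain of half a derivative. Suppose that $\mu=1$ or $\mu=\omega$, and that $|b(t)|_{s,r}\le\mu(r\pm t)\,\omega(r\mp t)$. Then
\begin{equation}\label{gain}
\Big|\varphi(D_2)\int_0^tb(\tau,y_1\pm(t-\tau))\,d\tau\Big|_{s,r}\lesssim\mu(r\pm t).
\end{equation}
The two signs are symmetric, so take the upper one. Replacing the radius at the source point by the radius at $(t,y_1)$ produces the factor $e^{-\varphi\Theta}$, where
\[
\Theta(\tau,y_1)=\lambda(\tau,y_1+t-\tau)-\lambda(t,y_1)=\kappa_0\int_{y_1-t}^{y_1+t-2\tau}\omega\ge0.
\]
By \eqref{env}, $|\p_1^n\Theta|\le C_n\Theta$, and $\Theta(\tau,y_1)\ge\frac12\Theta(\tau,r)$ for $|y_1-r|\le2$. On this interval every $C^n$ norm of $e^{-\varphi\Theta}$ is therefore $O(e^{-\varphi\Theta(\tau,r)/4})$. For each $\eta$, the left side of \eqref{gain} is thus bounded by
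\[
C\mu(r+t)\int_0^t\varphi\,e^{-\varphi\Theta(\tau,r)/4}\,\omega(r+t-2\tau)\,d\tau\le\frac{2C}{\kappa_0}\,\mu(r+t),
\]
because $\p_\tau\Theta(\tau,r)=-2\kappa_0\,\omega(r+t-2\tau)$. This proves the claim.

Since $\lambda\le\lambda_2<\lambda_0$, the data terms in \eqref{duh} and \eqref{duh2} absorb any power of $\varphi$. Applying \eqref{gain} with $\mu=\omega$ to \eqref{duh} gives $|\varphi(D_2)\p_\pm Y|_{s,r}\lesssim\beta\,\omega(r\pm t)$. Applying it to \eqref{duh2}, with the lower sign, $\mu=1$ and $b$ a multiple of $\varphi(D_2)\p_+Y$, gives $|\varphi(D_2)^2Y|_{s,r}\lesssim\beta$. As $|\eta|\le\varphi^2$, this controls $\p_2Y$.
\end{proof}

\begin{lem}\label{null}
If $[F]_s,[F']_s\le\eps\le1$, and $Y=Y[F]$, $Y'=Y[F']$, then
\[
[Q[Y]]_{s-1}\lesssim\eps^2,\qquad[Q[Y]-Q[Y']]_{s-1}\lesssim\eps\,[F-F']_s.
\]
\end{lem}

\begin{proof}
Lemma \ref{lin} applies to $Y$ and $Y'$, and also to $Y-Y'$ with $\beta=[F-F']_s$. If $d=3$, then $s-1>1$, and both bounds follow from Lemma \ref{prod}.

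Let $d=2$, and fix $r$ and $t_0$. For $t_0<t<t_0+1$,
\[
\p_\pm Y(t,y_1)=\p_\pm Y(t_0,y_1\pm(t-t_0))-\int_{t_0}^{t_0+1}\mathbf 1_{\tau<t}\,F(\tau,y_1\pm(t-\tau))\,d\tau.
\]
On the support of $\chi_r$ we may cut off all these profiles to $|y_1-r|\le3$. This writes $\p_\pm Y$ as a superposition of free waves, each multiplied by an indicator function of time. By Lemma \ref{lin}, their total $H^s$ mass is $O(\beta\,\omega(r\pm t_0))$. The form $Q$ has constant coefficients, so Lemma \ref{bil} with $k=s-1$ and Minkowski's inequality give the first bound. The second follows in the same way by bilinearity.
\end{proof}

\begin{prop}\label{fix}
For small $\eps$, the system \eqref{wave}--\eqref{press} has exactly one global solution with the given data and $[F]_s\le\eps$. It satisfies
\[
[F]_s\lesssim\eps^2,\qquad\cE(Y(t))\lesssim\eps,\qquad|\p_\pm Y(t)|_{s,r}\lesssim\eps\,\omega(r\pm t).
\]
The profiles $(\p_\pm Y)(t,y_1\mp t,\cdot)$ converge as $t\to\infty$ in $\sum_j|\cdot|_{s,j}$ if $d=2$, and in $\sum_j|\cdot|_{s,j}^{\lambda_1}$ if $d=3$.
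\end{prop}

\begin{proof}
On the ball $[F]_s\le\eps$ define $\mathcal TF=\cP_YQ[Y]$, where $Y=Y[F]$. Lemma \ref{lin} gives $\cE(Y)\le\eps_1$. By Lemma \ref{pre} and \eqref{comp},
\[
|\mathcal TF(t)|_{s,r}\lesssim\sum_je^{-|j-r|/4}|Q[Y](t)|_{s-1,j}.
\]
By \eqref{env}, $\omega(j+t)\omega(j-t)\le e^{|j-r|/5}\omega(r+t)\omega(r-t)$, and $\frac15<\frac14$. So Lemma \ref{null} yields $[\mathcal TF]_s\lesssim\eps^2$. The difference estimates in Lemmas \ref{pre} and \ref{null} likewise yield $[\mathcal TF-\mathcal TF']_s\lesssim\eps[F-F']_s$. Hence $\mathcal T$ is a contraction, and its fixed points are the solutions in the ball. Convergence of the profiles follows from \eqref{duh}, since $\int_0^\infty\sum_j\omega(j+t)\omega(j-t)\,dt\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Existence, \eqref{concl} and scattering follow from Proposition \ref{fix} and \eqref{comp}. Lemmas \ref{equiv} and \ref{compo} give the Eulerian solution. Any solution satisfying \eqref{concl} lies in the ball of Proposition \ref{fix} for the radii $(\lambda_1,\lambda_1/2)$ in place of $(\lambda_0,\lambda_1)$, once $\eps_0$ is small enough. This gives uniqueness.
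\end{proof}

\section{Eulerian data and the free surface}\label{S6}

\subsection{The initial coordinates}

Extend $\La^0_\pm$ to the whole space; if $d=2$, extend each $\chi_j\La^0_\pm$ separately, keeping its support near $x_1=j$. Put $b=(\La_+^0-\La_-^0)/2$, so that $h^0=e_1+b$ on $\Om_{f^0}$. Under the hypotheses of Theorem \ref{T2} or of Corollary \ref{C3},
\[
\|b\|_{L^\infty}+\int_\R\big(\|b(x_1,\cdot)\|_{L^\infty}+\|\nabla b(x_1,\cdot)\|_{L^\infty}\big)\,dx_1\lesssim\eps.
\]
For $d=2$ this uses $H^{s-1}(\R^2)\subset L^2_{x_1}L^\infty_{x_3}$. We solve
\begin{equation}\label{pic}
Y^0(y)=\int_{-\infty}^{y_1}b\big((\mathrm{id}+Y^0)(y_1',y_2,y_3)\big)\,dy_1'
\end{equation}
by iteration, starting from $0$. Fix $(y_2,y_3)$ and consider curves $y_1\mapsto y+Y$ with $Y$ bounded and $|\p_1Y|\le1/2$. This class is convex, and $dy_1\le2\,dx_1$ along each of its curves. By the mean value theorem, the right side of \eqref{pic} is a contraction on it in the supremum norm. So the iterates converge uniformly.

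After a shift of parameter, every integral curve of $e_1+b$ is asymptotic at $-\infty$ to a line $y_1\mapsto y$. It is therefore the solution of \eqref{pic} for that line. The wall and $\Gamma_{f^0}$ are unions of integral curves, with asymptotic heights $-1$ and $0$. We check below that $\cE(Y^0)\lesssim\eps$. It follows that $X^0=\mathrm{id}+Y^0$ is a diffeomorphism of $\Om$ onto $\Om_{f^0}$, with $\p_1X^0=h^0\circ X^0$. We take
\[
Y(0)=Y^0,\qquad\p_tY(0)=u^0\circ X^0,\qquad\text{so that}\quad\p_\pm Y(0)=\La_\pm^0\circ X^0.
\]
These data are admissible by \eqref{chain}.

\subsection{Proof of Theorem \ref{T2}}

Let $\omega$ be the envelope with $\omega_j$ proportional to $c_j$. If $\cE(Y)$ is small, Lemma \ref{compo} gives
\[
|\La^0_\pm\circ(\mathrm{id}+Y)|_{s,r}\lesssim\sum_{|j-r|\le5}c_j\lesssim\eps\,\omega(r).
\]
Integrating in $y_1$, we see that all iterates of \eqref{pic} satisfy $\cE\lesssim\eps$. So does their limit, and \eqref{data} holds with $C\eps$ in place of $\eps$. Proposition \ref{fix} and Lemmas \ref{equiv} and \ref{compo} give a global solution and the bound on $\La_\pm$ in \eqref{loc}.

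On $y_3=0$ we have $f\circ X^1=Y^3$ and, by \eqref{els},
\[
\big((\p_t\pm\p_1)f\big)\circ X^1=\p_\pm Y^3-\p_\pm Y^1\,\frac{\p_1Y^3}{1+\p_1Y^1}.
\]
The trace of $\p_1Y$ is small in $H^{s-1/2}$ on every unit interval, and $s-\frac12>1$. So multiplication by the last quotient preserves $H^{s-1/2}(\R)$. By the argument of Lemma \ref{compo}, so does composition with the inverse of $X^1(t,\cdot,0)$. The trace theorem now gives the rest of \eqref{loc}.

Let $s>2$. By \eqref{duh}, $\p_\pm Y$ is continuous in time with values in $H^s$. By Lemmas \ref{prod} and \ref{pre}, $F$ is continuous with values in $H^s_{loc}\subset C^1$. Hence the solution is classical.

Consider another solution of class $H^s$, and let $\tilde Y$ be given by Lemma \ref{equiv}(ii). The standard estimate for flows of $H^s$ fields bounds $\tilde Y-Y^0$ and $\p_\pm\tilde Y$ in $H^s$ on bounded time intervals. Put $s'=(s+2)/2$. By interpolation, $\tilde Y-Y^0$ and $\p_1\tilde Y$ are continuous in time with values in $H^{s'}$. Suppose that $\tilde Y=Y$ up to time $t_0$. For a short further time Lemma \ref{pre}, with exponent $s'$, applies to $\tilde Y$. Uniqueness for \eqref{ell} then gives $\tilde F=\cP_{\tilde Y}Q[\tilde Y]$, and so
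\[
\sup_r|\tilde F-F|_{s',r}\lesssim\sup_r\Big(|\tilde Y-Y|_{s',r}+\sum_\pm|\p_\pm(\tilde Y-Y)|_{s',r}\Big).
\]
By \eqref{duh}, \eqref{duh2} and Gronwall's inequality, $\tilde Y=Y$ beyond $t_0$. This proves uniqueness. \qed

\subsection{Proof of Corollary \ref{C3}}

We use a standard composition bound. If $\sup_K\|Y\|_{R/2,K}\le\min\{R/2,1\}$, then
\begin{equation}\label{fdb}
\|g\circ(\mathrm{id}+Y)\|_{R/2,K}\le\sum_{K'\text{ near }K}\|g\|_{R,K'},
\end{equation}
where $K'$ runs over the columns that meet $K$. To see this, majorize the Taylor series of the composition by the composition of the majorant series. Then use $k!\,n_1!\cdots n_k!\le(n_1+\dots+n_k)!$, valid for $n_i\ge1$. The nonconstant part of each component of $\mathrm{id}+Y$ contributes at most $R/2+R/2=R$, which gives \eqref{fdb}.

Write $K_{jj'}$ for the columns, and set $c_j=\sum_{j',\pm}\|\La_\pm^0\|_{R,K_{jj'}}$. By \eqref{fdb} and induction, the iterates of \eqref{pic} and their limit satisfy $\sum_{j'}\sup_j\|Y^0\|_{R/2,K_{jj'}}\lesssim\eps$. Moreover,
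\[
\sum_{j'}\|\La^0_\pm\circ X^0\|_{R/2,K_{jj'}}\lesssim c_{j-1}+c_j+c_{j+1}.
\]
Now use $|\eta|^n|\hat g(\eta)|\le\|\p_2^ng\|_{L^1(dy_2)}$, for $g$ and finitely many of its derivatives, with $n$ a small multiple of $(R|\eta|)^{1/2}$. This gives \eqref{data}, with $C\eps$ in place of $\eps$, for some $\lambda_0=\lambda_0(R)>0$. Theorem \ref{T3} and Lemma \ref{compo} complete the proof. \qed

\section{Optimality in two dimensions}\label{S7}

We prove Theorem \ref{N2}. Write $\nabla^\perp=(\p_3,-\p_1)$ and $\Pi=\R\times(-\frac23,-\frac13)$.

\medskip\noindent\textbf{Step one} (a small wave with a large shear).
Take $g\in C_c^\infty(-\infty,0)$ and $\theta\in C_c^\infty(-\frac23,-\frac13)$ with $\theta(-\frac12)=\theta'(-\frac12)=0$. Put
\[
\bar\La=\nabla^\perp\big(g(x_1-t)\theta(x_3)\big),\qquad L=\tfrac12\theta''(-\tfrac12)\int g.
\]
Then $\|\br{x_1}^\sigma\bar\La(0)\|_{H^s}\lesssim\|\br{x_1}^\sigma g\|_{H^{s+1}}\|\theta\|_{H^{s+1}}$. If $\sigma\le1/2$, the first factor does not control $\int g$, as truncations of $\br{x_1}^{-1}$ show. If $s\le3/2$, the functional $\theta''(-\frac12)$ is unbounded on $H^{s+1}$. It stays unbounded on the common kernel of the bounded functionals $\theta(-\frac12)$ and $\theta'(-\frac12)$. In either case we can make $L$ as large as we wish while $\|\br{x_1}^\sigma\bar\La(0)\|_{H^s}\le\eps$.

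Choose $T$ with $\operatorname{supp}g\subset(-2T,0)$. The flow $\Phi_t$ of $-e_1+\bar\La$ preserves area and the strip $\Pi$. It carries $x_*=(0,-\frac12)$ to $(-t,-\frac12)$. Along this path $\nabla\bar\La=g(-2t)\theta''(-\frac12)\,e_1\otimes e_3$, so $\nabla\Phi_T(x_*)=I+L\,e_1\otimes e_3$. Let $S$ be the first component of $\Phi_t^{-1}$. Then $|\nabla S(T)|\ge L$ on $\Phi_T(B)$, for some small ball $B\subset\Pi$ centered at $x_*$.

\medskip\noindent\textbf{Step two} (a wave packet).
Take $b_0\in C_c^\infty(B)$ with $\|b_0\|_{L^2}=1$, and put
\[
b=b_0\circ\Phi_t^{-1},\qquad\vartheta=\frac{b\sin(NS)}{N|\nabla S|},\qquad\Xi=\nabla^\perp\vartheta,\qquad\mathbf t=\frac{\nabla^\perp S}{|\nabla S|}.
\]
Here the $O$-terms may depend on $g,\theta,b_0,T$, but not on $N$ or on the solution. The operator $\bar D=\p_t+(\bar\La-e_1)\cdot\nabla$ annihilates $b$ and $S$. Since $|\mathbf t|=1$, we have $\bar D\mathbf t=c\nabla S$ for a smooth function $c$. Therefore
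\begin{equation}\label{wkb}
\bar D\Xi=b\,\bar D\mathbf t\cos(NS)+O(N^{-1})=\nabla\big(N^{-1}bc\sin(NS)\big)+O(N^{-1}),
\end{equation}
and all terms have compact support in $\Pi$. Take
\[
f^0=0,\qquad\La_-^0=\bar\La(0),\qquad\La^0_+=\beta\,\Xi(0),\qquad\beta=c_1\eps N^{-s}.
\]
For a suitable $c_1=c_1(s,\sigma)>0$ and large $N$, these data have the required size.

\medskip\noindent\textbf{Step three} (growth).
Consider a solution of class $H^s$ with $|f|\le1/4$. Since $p=0$ on $\Gamma_f$, the pressure does no work against divergence-free fields tangent to the wall. Hence $\|\La_+(t)\|_{L^2}$ is constant, and it is at most $\beta$ for large $N$. Also
\[
(\p_t+Z_+\cdot\nabla)(\La_--\bar\La)+\nabla p=-\La_+\cdot\nabla\bar\La,
\]
so $\|\La_--\bar\La\|_{L^2}=O(\beta)$. By \eqref{els} and \eqref{wkb},
\[
\frac d{dt}\int\La_+\cdot\Xi=\int\La_+\cdot\big(\bar D\Xi+(\La_--\bar\La)\cdot\nabla\Xi\big)=O(\beta N^{-1}+\beta^2N)=o(\beta),
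\]
because $s>1$. Initially the integral equals $(\frac12+o(1))\beta$. Integrating by parts at time $T$, we find
\[
\beta/4\le2\|\La_+(T)\|_{H^1(\Pi)}\|\vartheta(T)\|_{L^2}\le2(NL)^{-1}\|\La_+(T)\|_{H^1(\Pi)}.
\]
Interpolation on $\Pi$ with $\|\La_+\|_{L^2}\le\beta$ gives $\|\La_+(T)\|_{H^s}\ge c_s\beta(NL)^s=c_sc_1\eps L^s$. This exceeds $A$ if $L$ was chosen large. \qed

\section{Loss of stability in three dimensions}\label{S8}

Here $M=\T$, and $\|\cdot\|$ and $\br{\cdot,\cdot}$ refer to $L^2(\Om)$. Consider a solution with $\det\nabla X=1$ and $\nabla Y$ small. Put
\[
w=\p_2Y,\qquad B=(\nabla u)\circ X,\qquad V=\p_tw-Bw=(\p_{x_2}u)\circ X.
\]
On $\Gamma=\{y_3=0\}$ put $\nu=\p_1X\times\p_2X$ and $\psi=w\cdot\nu$. Define the Taylor coefficient $a$ by $F=-a\nu$ on $\Gamma$. Finally, let
\[
m=\|w\|^2,\qquad\varrho=\frac{\br{w,V}}m,\qquad E=\|V\|^2+\|\p_1w\|^2+\int_\Gamma a\psi^2\,dy_1dy_2.
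\]

\subsection{A lower bound for the growth}

\begin{lem}\label{grow}
Suppose that $Y$ and $\p_\pm Y$ are bounded by $A_1$ in $H^4(\Om)$ on $[0,T]$, where $T\le1$. There is $C_1=C_1(A_1)$ with the following property. Assume that $E(0)\le0$ and $\varrho_0:=\varrho(0)\ge C_1$. Assume that $\cN$ satisfies $C_1T\cN\le\varrho_0^2\le\cN$, and that
\begin{equation}\label{freq}
\|\p_2w(t)\|\le\cN\|w(t)\|\quad\text{whenever}\quad\|w(t)\|\ge\|w(0)\|.
\end{equation}
Then $\|w(T)\|\ge e^{\varrho_0T/4}\|w(0)\|$.
\end{lem}

\begin{proof}
All constants depend only on $A_1$. In \eqref{ell}, the functions $\mathsf A-I$, $\p_t\mathsf A$ and $Q$ are bounded in $H^3$. Elliptic regularity bounds $q$ in $H^4$. Hence $F$ and $\p_t\p_\pm Y=\pm\p_1\p_\pm Y-F$ are bounded in $H^3$, and $\p_tQ$ in $H^2$. Differentiating \eqref{ell} in time bounds $\p_tq$ in $H^4$. Thus $\nabla^2X$, $\nabla F$, $a$, $\p_ta$, $B$, $\p_1B$ and $\p_tB$ are bounded in $L^\infty$.

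Let $p_2=\p_{x_2}p$. Since $\p_2X=e_2+w$, we have $\p_2F=(\nabla p_2)\circ X+(\nabla^2p\circ X)w$. Differentiating \eqref{wave} in $y_2$ gives
\begin{equation}\label{linz}
\p_tV-\p_1^2w+(\nabla p_2)\circ X=O(|w|+|V|).
\end{equation}
As functions of $x$, both $w$ and $V$ are divergence free and tangent to the wall; for $w$ this follows from $\p_2\det\nabla X=0$. On $\Gamma$ we have $\psi=-e_2\cdot\nu$, so $p_2\circ X=a\psi$. Also $\p_t\nu=-B^\top\nu$, so $V\cdot\nu=\p_t\psi$. The divergence theorem gives
\[
\br{(\nabla p_2)\circ X,w}=\int_\Gamma a\psi^2,\qquad\br{(\nabla p_2)\circ X,V}=\int_\Gamma a\psi\,\p_t\psi.
\]
Testing \eqref{linz} against $V$ and against $w$, we obtain
\begin{align}
E'&\le C\big(\|V\|^2+\|\p_1w\|^2+m+\|\psi\|^2_{L^2(\Gamma)}\big),\label{E1}\\
\br{w,V}'&=2\|V\|^2-E+O(m+\|w\|\|V\|),\qquad m'=(2\varrho+O(1))\,m.\notag
\end{align}
Since $\varrho^2\le\|V\|^2/m$, it follows that
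\begin{equation}\label{rho}
\varrho'\ge-E/m-C\big(1+\|V\|/\|w\|\big).
\end{equation}
The field $\tilde w=(\nabla X)^{-1}w$ is divergence free in $y$. Its third component equals $\psi$ on $\Gamma$ and vanishes on the wall. Therefore
\begin{equation}\label{tr}
\|\psi\|_{L^2(\Gamma)}^2=-2\int_\Om\tilde w^3(\p_1\tilde w^1+\p_2\tilde w^2)\le C\|w\|\big(\|w\|+\|\p_1w\|+\|\p_2w\|\big).
\end{equation}

Let $[0,t_*]\subset[0,T]$ be the largest interval on which $\varrho\ge\varrho_0/2$. On it $m'\ge\varrho_0m/2$. So \eqref{freq} applies, and $\int_0^tm\le2m(t)/\varrho_0$. Write $E_+=\max\{E,0\}$. By \eqref{tr}, the definition of $E$ and absorption of $\|\p_1w\|$,
\[
\|V\|^2+\|\p_1w\|^2+\|\psi\|^2_{L^2(\Gamma)}\le C(E_++\cN m).
\]
Now \eqref{E1}, $E(0)\le0$ and Gronwall's inequality give $E_+\le C\cN\int_0^tm\le C\cN m/\varrho_0$. In particular $\|V\|^2\le C\cN m$. Since $\sqrt\cN\le\cN/\varrho_0$, \eqref{rho} gives $\varrho'\ge-C\cN/\varrho_0$. For large $C_1$ this implies $\varrho\ge3\varrho_0/4$ on $[0,t_*]$. Hence $t_*=T$ and $m(T)\ge e^{\varrho_0T/2}m(0)$.
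\end{proof}

\subsection{Proof of Theorem \ref{N3}}

\noindent\textbf{Step one} (a negative Taylor coefficient).
Fix a divergence-free field $\bar u=(\bar u^1,0,\bar u^3)\in C_c^\infty(\Sigma)$ with $\int(\bar u^1)^2\ne\int(\bar u^3)^2$. Multiply it by a small constant, so that its contribution to the norms in the theorem is at most half of what is allowed. The pressure $\bar p$ of the state $(\bar u,e_1,0)$ solves $-\Delta\bar p=\p_i\p_k(\bar u^i\bar u^k)$, and it decays exponentially in $x_1$. Put $\bar a=-\p_3\bar p|_{x_3=0}$. Green's formula with the harmonic functions $1$ and $x_1^2-(1+x_3)^2$ gives
\[
\int_\R\bar a=0,\qquad\int_\R x_1^2\,\bar a=2\int_\Sigma\big((\bar u^1)^2-(\bar u^3)^2\big)\ne0.
\]
So $\bar a$ is negative somewhere. Fix $\kappa>0$ and a nonzero $\zeta\in C_c^\infty(\R)$, with $|\zeta|\le1$, such that $\bar a\le-3\kappa^2$ on $\operatorname{supp}\zeta$.

\medskip\noindent\textbf{Step two} (the data).
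For a large integer $N$ let $\Psi_\tau$ be the flow of the divergence-free field
\[
v=\frac1{\sinh N}\big(0,\ -\sin(Nx_2)\cosh N(1+x_3),\ \cos(Nx_2)\sinh N(1+x_3)\big),
\]
which is tangent to the wall. Let $\delta=N^{-s-3/4}$ in case (a), and $\delta=\exp(-2\lambda_0N^{1/\gamma})$ in case (b). Set
\[
X(0,y)=\Psi_{\delta\zeta(y_1)}(y),\qquad\p_tY(0)=\bar u\cdot\nabla_yX(0)+\kappa\sqrt N\,\delta\zeta\,v\circ X(0).
\]
Then $\det\nabla X(0)=1$ and $h^0=e_1+\delta\zeta'v$. The velocity $u^0$ is $\kappa\sqrt N\delta\zeta v$ plus the push-forward of $\bar u$ by $X(0)$, so it is divergence free. The data are thus admissible and compatible. Taylor's formula in $\tau$ gives
\begin{equation}\label{tay}
\big|\p^\alpha(Y(0)-\delta\zeta v)\big|\le C_\alpha N^{1+\alpha_2+\alpha_3}\delta^2e^{2Ny_3}.
\end{equation}
Note that $v$ and its derivatives are exponentially small in $N$ on $\operatorname{supp}\bar u$. It follows that
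\[
\|Y(0)\|_{H^s}+\|\p_\pm Y(0)-\bar u\|_{H^s}+\|\La^0_\pm-\bar u\|_{H^s}+\|f^0\|_{H^{s+1/2}}\lesssim\delta N^{s+1/2}\to0.
\]
This gives the smallness required in (a).

For (b), observe that $\Psi_\tau(y)-y$ has period $2\pi/N$ in $y_2$. For a large constant $C$, it is holomorphic and bounded by $1/N$ in the complex region
\[
|\tau|<2\delta,\qquad|\operatorname{Im}y_2|<N^{-1}\log\frac1{CN\delta},\qquad\operatorname{dist}(y_3,[-1,0])<1/N.
\]
Indeed, $|v|\le(2N\delta)^{-1}$ within distance $1/N$ of this region. So $Y(0)$ and $\p_\pm Y(0)-\bar u$ contain only frequencies $\eta=kN$. By Cauchy's estimates, the coefficients with $k\ne0$ are $O(N^{n+1}(CN\delta)^{|k|})$ in $C^n$. The coefficient with $k=0$ is $O(N^{n+1}\delta)$. By the choice of $\delta$, the required Gevrey norms of these functions tend to $0$. Thus \eqref{data} holds for large $N$, with $\omega$ a multiple of $\sech(r/10)$.

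By \eqref{tay} and direct integration, at $t=0$ we have
\begin{gather*}
m=(1+o(1))\,\pi N\delta^2\|\zeta\|_{L^2}^2,\qquad\|\psi\|^2_{L^2(\Gamma)}=(1+o(1))Nm,\\
\|\p_1w\|^2=O(m),\qquad\|V-\kappa\sqrt Nw\|^2=o(N)\,m.
\end{gather*}
The coefficients and the source in \eqref{ell} converge in $H^3$ to those of $\bar p$. Hence $a(0)\to\bar a$ uniformly. Since $\psi(0)$ is supported where $y_1\in\operatorname{supp}\zeta$, we get for large $N$
\[
E(0)\le-\kappa^2Nm(0)<0,\qquad\varrho_0=(1+o(1))\,\kappa\sqrt N.
\]

\medskip\noindent\textbf{Step three} (the contradiction).
Suppose that, for arbitrarily large $N$, a solution with the stated bounds exists on $[0,T]$. In case (a), Lemma \ref{equiv}(ii) and the standard flow estimate bound $Y$ and $\p_\pm Y$ in $H^s(\Om)$, uniformly in $N$. We apply Lemma \ref{grow} on $[0,T_N]$, where $T_N\to0$. On that interval $\nabla Y$ is small in both cases.

In case (a), interpolation gives $\|\p_2w\|\le C\|w\|^{1-1/(s-1)}$, while $\|w(0)\|\sim N^{-s-1/4}$. As $(s+\frac14)/(s-1)\le17/12$, condition \eqref{freq} holds with $\cN=CN^{17/12}$. Take $T_N=N^{-1/2}\log^2N$.

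In case (b), splitting at frequency $\Lambda$ gives $\|\p_2w\|\le\Lambda\|w\|+Ce^{-\lambda_1\Lambda^{1/\gamma}/2}$. If $\Lambda$ is a large multiple of $N$, the last term is at most $\|w(0)\|$. So \eqref{freq} holds with $\cN=CN$. Take $T_N=N^{1/\gamma-1/2}\log N$, which tends to $0$ because $\gamma>2$.

In both cases $T_N\cN=o(N)$, so Lemma \ref{grow} applies. It gives
\[
\|w(T_N)\|\ge c\,\delta\sqrt N\exp\big(\kappa\sqrt N\,T_N/8\big)\to\infty.
\]
This contradicts the bound on $Y$ in $H^4$. \qed

\end{document}
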